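\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\Law}{\mathcal{L}}
\newcommand{\gr}{\mathbb{U}}
\newcommand{\imag}{\mathrm{i}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\1}{\mathbf{1}}
\DeclareMathOperator{\Real}{Re}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Biggins' martingales via a maximum principle]{Fluctuations of complex Biggins martingales\\ via a maximum principle}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Iksanov, Kolesko and Meiners showed that the additive martingale of a branching random walk at a complex parameter fluctuates around its limit in one of three ways: Gaussian, extremal or stable-like. The hardest part of their work is the stable-like regime, which requires the exact tail behavior of the martingale limit. We prove that part with one elementary maximum principle for a centered random walk. Applied three times, it bounds the tail, shows that the rescaled tail converges, and shows that the limit is non-zero. Neither renewal theory nor analytic continuation is used, and one of the two original moment assumptions is dropped. Short proofs for the other two regimes are included.
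\end{abstract}

\subjclass[2020]{60J80, 60F05}
\maketitle

\section{Introduction}

In a branching random walk on $\R$, a population descends from one particle at the origin. Each particle is replaced after one unit of time by finitely many children, whose displacements from their parent form an independent copy of a fixed point process. The Laplace transform of the $n$th generation at $\lambda\in\C$, divided by its mean, is Biggins' martingale $Z_n(\lambda)$. It converges to a non-trivial limit $Z(\lambda)$ on an open set $\Lambda$ found by Biggins \cite{B92}, and on a part of $\partial\Lambda$ identified by Kolesko and Meiners \cite{KM}.

The fluctuations of $Z(\lambda)-Z_n(\lambda)$ were determined for small real $\lambda$ by Iksanov and Kabluchko \cite{IK}, and for complex $\lambda$ by Iksanov, Kolesko and Meiners \cite{IKM}. The latter found a \emph{Gaussian regime}, an \emph{extremal regime} and a \emph{stable regime}. In the first two, only a moment of $Z(\lambda)$ is needed. In the third, one must show that the tail of $Z(\lambda)$ is described by a non-zero L\'evy measure, and this is where most of the work in \cite{IKM} lies.

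The purpose of this note is to give a simpler proof of these results. The main saving is in the stable regime. There, three separate arguments of \cite{IKM} are replaced by three applications of Lemma \ref{Lem:max}, whose proof uses only Jensen's inequality and optional stopping. A reader interested in this regime alone may skip Sections \ref{sec:Gauss} and \ref{sec:ext}.

\section{The model and the main results}

\subsection{Setting and known results}

\subsubsection*{The model.}
Let $\cZ$ be the reproduction point process. We assume that $N=\cZ(\R)$ is finite a.s.\ and that $\E[N]>1$. The position of an individual $u$ is $S(u)$, its generation is $|u|$, and $\F_n$ is the $\sigma$-field of the process up to generation $n\le\infty$. Put $m(\lambda)=\E[\sum_{|u|=1}e^{-\lambda S(u)}]$. Fix $\lambda=\theta+\imag\eta$ with $m(\theta)<\infty$ and $m(\lambda)\neq0$. By reflection we may take $\theta\ge0$. Define
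\[
L(u)=\frac{e^{-\lambda S(u)}}{m(\lambda)^{|u|}},\qquad Z_n=Z_n(\lambda)=\sum_{|u|=n}L(u),\qquad Z=Z(\lambda)=\lim_{n\to\infty}Z_n .
\]
We assume $\Prob(Z_1=1)<1$, since otherwise $Z_n=Z=1$ and there are no fluctuations.

\subsubsection*{Convergence of the martingales.}
All we need to know about $\Lambda$ is that each $\lambda\in\Lambda$ satisfies
\begin{equation}\tag{B}\label{B}
\E[Z_1(\theta)^p]<\infty\quad\text{and}\quad m(p\theta)<|m(\lambda)|^p\quad\text{for some }p\in(1,2].
\end{equation}
In the stable regime one assumes instead that, for some $1<\alpha<\gamma\le2$,
\begin{equation}\tag{S}\label{S}
\E\Big[\sum_{|u|=1}|L(u)|^\alpha\Big]=1,\quad
\E\Big[\sum_{|u|=1}|L(u)|^\alpha\log|L(u)|\Big]=0,\quad
\E[Z_1(\theta)^\gamma]<\infty .
\end{equation}
The two equations are condition (C1) of the stable regime in \cite{IKM}. The limit $Z$ exists a.s.\ and in $L^1$ under \eqref{B} by \cite[Theorem 1]{B92}, and under \eqref{S} by \cite[Theorem 2.1]{KM}. We use nothing else from these two papers. In particular $Z_n=\E[Z|\F_n]$, so $Z$ has mean $1$ and is not constant.

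\subsubsection*{The boundary case.}
For $\vartheta>0$ with $m(\vartheta)<\infty$, let $V(u)=\vartheta S(u)+|u|\log m(\vartheta)$, $W_n=\sum_{|u|=n}e^{-V(u)}$ and $\tilde W_1=\sum_{|u|=1}V(u)_+e^{-V(u)}$. Consider the condition
\begin{equation}\tag{V}\label{V}
\begin{gathered}
\E\Big[\sum_{|u|=1}V(u)e^{-V(u)}\Big]=0,\qquad
\sigma^2:=\E\Big[\sum_{|u|=1}V(u)^2e^{-V(u)}\Big]\in(0,\infty),\\
\E[W_1\log_+^2W_1]+\E[\tilde W_1\log_+\tilde W_1]<\infty .
\end{gathered}
\end{equation}
Under \eqref{V}, the derivative martingale $\sum_{|u|=n}V(u)e^{-V(u)}$ has a finite a.s.\ limit $D_\infty$, which is positive on survival. A\"{\i}d\'ekon and Shi \cite[Theorem 1.1]{AS} proved that
\begin{equation}\label{eq:AS}
\sqrt n\,W_n\to cD_\infty\quad\text{in probability},\qquad c:=\sqrt{2/(\pi\sigma^2)} .
\end{equation}
Suppose in addition that $V$ is non-lattice, and put $\mu_n=\sum_{|u|=n}\delta_{V(u)-\frac32\log n}$. The following facts are due to Madaule \cite[Theorem 1.1 and Proposition 2.1]{M17}. They are used only in the extremal regime.
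\begin{itemize}
\item[(M1)] $\mu_n$ converges in distribution, for the vague topology, to a point process $\mu_\infty$ with $\Prob(\mu_\infty\ne0)>0$.
\item[(M2)] For each $\beta>1$, the sequence $\int e^{-\beta x}\mu_n(\dd x)$, $n\in\N$, is tight.
\end{itemize}

\subsection{Main results}

The following example from \cite{IKM} shows where the regimes lie.

\begin{example}
Let each particle have two children with independent standard normal displacements, so that $\vartheta=\sqrt{2\log2}$. The Gaussian regime is $\{0\le\theta\le\vartheta/2,\ |\lambda|^2<\log2\}$. The extremal regime is the triangle $\{\vartheta/2<\theta<\vartheta,\ |\eta|<\vartheta-\theta\}$. The stable regime consists of the two slanted sides of this triangle without their endpoints, and there $\alpha=\vartheta/\theta$.
\end{example}

We say that $\Law(\zeta_n|\F_n)\Rightarrow\Law(\zeta|\F_\infty)$ in probability, or a.s., if $\E[\phi(\zeta_n)|\F_n]\to\E[\phi(\zeta)|\F_\infty]$ in that sense for every bounded continuous $\phi$.

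\subsubsection*{Gaussian fluctuations.}
If $|m(2\lambda)|<m(2\theta)$, let $m_*=m(2\theta)$ and let $X$ be complex standard normal, that is, rotation invariant Gaussian with $\E[|X|^2]=1$. If $|m(2\lambda)|=m(2\theta)$, let $m_*=m(2\lambda)$ and let $X$ be real standard normal. In both cases $X$ is independent of $\F_\infty$, and we fix a square root of $m_*$.

\begin{theorem}\label{Thm:Gauss}
Suppose that $\E[Z_1(\theta)^2]<\infty$ and $m(2\theta)<|m(\lambda)|^2$. Put
\[
a_n=\frac{m(\lambda)^n}{m_*^{n/2}},\qquad v=\frac{\E[|Z_1-1|^2]}{1-m(2\theta)/|m(\lambda)|^2}.
\]
\begin{itemize}
\item[(a)] $\Law(a_n(Z-Z_n)|\F_n)\Rightarrow\Law(\sqrt{vZ(2\theta)}\,X|\F_\infty)$ in probability. The convergence holds a.s.\ if $2\theta\in\Lambda$ or if $Z(2\theta)=0$ a.s.
\item[(b)] If \eqref{V} holds with $\vartheta=2\theta$, then, in probability,
\[
\Law(n^{1/4}a_n(Z-Z_n)|\F_n)\Rightarrow\Law(\sqrt{vcD_\infty}\,X|\F_\infty).
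\]
\end{itemize}
\end{theorem}

\subsubsection*{Fluctuations driven by the extremal positions.}
Let $Y_1,Y_2,\ldots$ be independent copies of $Z-1$, independent of everything else.

\begin{theorem}\label{Thm:ext}
Suppose that \eqref{V} holds and that $V$ is non-lattice. Let $\lambda\in\Lambda$ with $\vartheta/2<\theta<\vartheta$, and let $\E[|Z|^p]<\infty$ for some $p\in(\vartheta/\theta,2]$. Then the atoms of $\mu_\infty$ can be listed as $P_1\le P_2\le\ldots$, the series $X_{\mathrm{ext}}=\sum_ke^{-\lambda P_k/\vartheta}Y_k$ converges a.s.\ to a non-degenerate limit, and
\[
n^{\frac{3\lambda}{2\vartheta}}\Big(\frac{m(\lambda)}{m(\vartheta)^{\lambda/\vartheta}}\Big)^n(Z-Z_n)\to X_{\mathrm{ext}}\quad\text{in distribution.}
\]
\end{theorem}

\subsubsection*{Stable fluctuations.}
Let $\gr$ be the smallest closed subgroup of $\C^*=\C\setminus\{0\}$ that a.s.\ contains all the weights $L(u)$. A L\'evy measure $\nu$ is \emph{$(\gr,\alpha)$-invariant} if $\nu(aB)=|a|^{-\alpha}\nu(B)$ for all $a\in\gr$ and all Borel sets $B\subseteq\C^*$.

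\begin{theorem}\label{Thm:tail}
Under \eqref{S} there is a non-zero $(\gr,\alpha)$-invariant L\'evy measure $\nu$, with $\int(|y|\wedge|y|^2)\,\nu(\dd y)<\infty$, such that
\begin{equation}\label{eq:tail}
\lim_{z\to0,\ z\in\gr}|z|^{-\alpha}\,\E[\phi(zZ)]=\int\phi\,\dd\nu
\end{equation}
for every continuous $\phi:\C\to\C$ with $|\phi(y)|\le\mathrm{const}\cdot(|y|\wedge|y|^2)$.
\end{theorem}

Write $\langle\xi,y\rangle=\Real(\bar\xi y)$. Let $(X_t)_{t\ge0}$ be a L\'evy process, independent of $\F_\infty$, with characteristic exponent
\[
\Psi(\xi)=\int\big(e^{\imag\langle\xi,y\rangle}-1-\imag\langle\xi,y\rangle\big)\,\nu(\dd y),\qquad\xi\in\C .
\]

\begin{theorem}\label{Thm:stable}
Suppose that \eqref{S} holds and that $\{|z|:z\in\gr\}=(0,\infty)$. Then \eqref{V} holds with $\vartheta=\alpha\theta$, and there is $w\in\C$ with $\Real w=1$ and $t^w\in\gr$ for all $t>0$. For every such $w$,
\[
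\Law\big(n^{\frac{w}{2\alpha}}(Z-Z_n)\,\big|\,\F_n\big)\Rightarrow\Law(X_{cD_\infty}|\F_\infty)\quad\text{in probability.}
\]
\end{theorem}

\begin{remark}
These are the theorems of \cite[Section 2.2]{IKM}. They differ from the arXiv version of that paper in three respects.

(i) In the stable regime, \cite{IKM} also assumes that $\E[Z_1(\kappa\theta)^2]<\infty$ for some $\kappa\in(\alpha/2,1)$. Its test functions in \eqref{eq:tail} are smooth, bounded and zero near the origin, so they belong to our class.

(ii) The limit in Theorem \ref{Thm:Gauss}(b) is displayed there with the factor $c$ in place of $\sqrt c$. The proof given there also yields $\sqrt c$.

(iii) The hypothesis $\Prob(Z_1=1)<1$ is explicit in \cite{KM} but tacit in the non-Gaussian theorems of \cite{IKM}. It is necessary for $\nu\ne0$ and does not follow from the other assumptions. For instance, let $\lambda=1+\imag\pi/\log2$ and $\cZ=3\delta_0+B(2\delta_{-\log4}+\delta_{-\log8})$, where $B$ is Bernoulli with mean $r=\max_{1\le s\le2}(3^s-3)/(2\cdot4^s+8^s)$. The maximum is attained at an interior point $\alpha$, and \eqref{S} holds with this $\alpha$. Yet $Z_1=(3+B(4+4-8))/3=1$.
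\end{remark}

\subsubsection*{Related literature.}
In \cite{IKM}, the upper bound on the tail of $Z$ comes from the truncated martingales of \cite{KM}. The limit \eqref{eq:tail} comes from a duality lemma and a renewal theorem on $\gr$. The proof that $\nu\neq0$ combines analytic continuation of a Mellin transform, Landau's theorem, Burkholder's inequality and Madaule's estimate \cite{M16} for the global minimum. None of these tools is used below. The renewal approach also gives an implicit integral formula for $\nu$, which we do not derive. We know of no other proof of Theorems \ref{Thm:tail} and \ref{Thm:stable}. The recent work of Chen and Pain \cite{CP} concerns a different limit, in which the parameter tends to the critical point.

Several ingredients of our argument are borrowed. Linearizing a smoothing equation to a Poisson equation for a random walk goes back to Durrett and Liggett \cite{DL}; see \cite{BK,BIM} for later uses in critical cases. Lemma \ref{Lem:max} is a form of the known boundedness of exponential potentials of a killed centered walk, which is usually proved with ladder heights, as in \cite{KM}. From \cite{IKM} we take the observation that subsequential limits are harmonic and hence constant, and the idea of looking at the first large weight. The tail of $\sup_u|L(u)|$, which we bound from below, is studied more precisely in \cite{M16,Mas}. What we add is the reduction of all three steps to one inequality. Sections \ref{sec:Gauss} and \ref{sec:ext} keep the strategy of \cite{IKM} and shorten its execution.

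\section{Preliminaries}

If $Y$ is a function of the branching random walk, $[Y]_u$ denotes the same function of the subtree rooted at $u$. Given $\F_n$, the variables $[Y]_u$, $|u|=n$, are independent copies of $Y$. Since generations are finite,
\begin{equation}\label{eq:dec}
Z=\sum_{|u|=n}L(u)[Z]_u\qquad\text{and}\qquad Z-Z_n=\sum_{|u|=n}L(u)[Z-1]_u\quad\text{a.s.}
\end{equation}
A maximum over an empty generation is $0$. The letter $C$ denotes finite constants that may change from line to line.

\subsubsection*{Conditional characteristic functions.}
Both the Gaussian and the stable limits are obtained from the next observation.

\begin{lemma}\label{Lem:sum}
Let $s>0$ and $G\subseteq\C$. Suppose that, for each $\xi\in\C$,
\[
\log\E[e^{\imag\langle\xi,zY\rangle}]=\chi_\xi(z)+o(|z|^s)\quad\text{as }z\to0\text{ in }G .
\]
Let $z_u\in G$, $|u|=n$, be $\F_n$-measurable. Fix an outcome and a sequence of $n$ along which $\max_{|u|=n}|z_u|\to0$ and $\sum_{|u|=n}|z_u|^s$ is bounded. Along this sequence, the characteristic function of $\Law(\sum_{|u|=n}z_u[Y]_u|\F_n)$ at each $\xi$ is $\exp(\sum_{|u|=n}\chi_\xi(z_u)+o(1))$.
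\end{lemma}

\begin{proof}
The characteristic function is a product over $|u|=n$. Add up the logarithms of the factors.
\end{proof}

We combine this with L\'evy's continuity theorem. If the maxima and sums involved converge only in probability, every subsequence has a further one along which they converge a.s., and so the conditional laws converge in probability.

\subsubsection*{Two standard estimates.}
The inequality of von Bahr and Esseen \cite{vBE}, applied to real and imaginary parts, gives
\begin{equation}\label{eq:vBE}
\E\Big[\Big|\sum_kz_kY_k\Big|^p\Big]\le4\,\E[|Y_1|^p]\sum_k|z_k|^p,\qquad1<p\le2,
\end{equation}
for any i.i.d.\ centered complex $Y_k$ and constants $z_k$. If the right-hand side is finite, the series converges a.s.\ and in $L^p$ by martingale convergence. Next, if $s\ge0$ and $m(s)<\infty$, then
\begin{equation}\label{eq:B98}
\max_{|u|=n}e^{-sS(u)}/m(s)^n\to0\quad\text{a.s.}
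\end{equation}
This is trivial for $s=0$ and is \cite[Theorem 3]{B98} for $s>0$.

\section{The Gaussian regime}\label{sec:Gauss}

\begin{proof}[Proof of Theorem \ref{Thm:Gauss}]
Let $Y=Z-1$. The increments $Z_{n+1}-Z_n$ are orthogonal, with second absolute moments $\E[|Z_1-1|^2](m(2\theta)/|m(\lambda)|^2)^n$. Hence $\E[|Y|^2]=v$.

Put $d_n=1$ and $T=Z(2\theta)$ in case (a), and $d_n=n^{1/4}$ and $T=cD_\infty$ in case (b). For $|u|=n\ge1$ let $z_u=d_na_nL(u)=d_ne^{-\lambda S(u)}m_*^{-n/2}$, and set
\[
T_n=\sum_{|u|=n}|z_u|^2=d_n^2Z_n(2\theta),\qquad U_n=\sum_{|u|=n}z_u^2 .
\]
Then $T_n\to T$ and $\max_{|u|=n}|z_u|\to0$. In case (a) this holds a.s., by martingale convergence and \eqref{eq:B98}. In case (b) it holds in probability, by \eqref{eq:AS} and Lemma \ref{Lem:min}. Taylor's formula gives
\[
\log\E[e^{\imag\langle\xi,zY\rangle}]=-\tfrac14\big(v|\xi|^2|z|^2+\Real(\bar\xi^2z^2\E[Y^2])\big)+o(|z|^2).
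\]
By \eqref{eq:dec} and Lemma \ref{Lem:sum}, it suffices to find the limit of
\begin{equation}\label{eq:exponent}
-\tfrac14\big(v|\xi|^2T_n+\Real(\bar\xi^2U_n\E[Y^2])\big).
\end{equation}

\emph{Case 1: $|m(2\lambda)|=m(2\theta)$.} Equality in the triangle inequality forces $e^{-2\lambda S(u)}/m(2\lambda)>0$ for all $|u|=1$ a.s. So all $z_u$ are real. Then $a_1=\E[\sum_{|u|=1}z_u]$ is real, and therefore so are all $L(u)$ and $Y$. Thus $U_n=T_n$ and $\E[Y^2]=v$, and \eqref{eq:exponent} tends to $-\frac12vT(\Real\xi)^2$, as required.

\emph{Case 2: $|m(2\lambda)|<m(2\theta)$.} The required limit is $-\frac14vT|\xi|^2$, so we show that $U_n\to0$. The number $r=\E[U_1]=m(2\lambda)/m(2\theta)$ satisfies $|r|<1$, and
\[
\Delta_n:=(d_n/d_{n+1})^2U_{n+1}-rU_n=\sum_{|u|=n}z_u^2\,[U_1-r]_u .
\]
As $U_1-r$ is centered, Lemma \ref{Lem:sum} applies with $s=1$, $\chi_\xi=0$ and weights $z_u^2$. It shows that $\Delta_n\to0$ in probability. The sequence $|U_n|\le T_n$ is tight, so $U_{n+1}-rU_n\to0$, and hence $U_{n+k}-r^kU_n\to0$ in probability for every $k$. Consequently,
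\[
\limsup_{n\to\infty}\Prob(|U_n|>2\varepsilon)\le\sup_n\Prob(|r|^kT_n>\varepsilon),
\]
and the right-hand side tends to $0$ as $k\to\infty$.

For the last claim in (a) we need $U_n\to0$ a.s. If $Z(2\theta)=0$ a.s., this follows from $|U_n|\le T_n$. If $2\theta\in\Lambda$, take $p$ from \eqref{B} at the parameter $2\theta$. By \eqref{eq:vBE}, $\E[|\Delta_n|^p]\le C(m(2p\theta)/m(2\theta)^p)^n$, which is summable. So $\Delta_n\to0$ a.s., and $U_{n+1}=rU_n+\Delta_n$ gives $U_n\to0$ a.s.
\end{proof}

\section{The extremal regime}\label{sec:ext}

\begin{proof}[Proof of Theorem \ref{Thm:ext}]
Fix $\beta\in(1,p\theta/\vartheta)$. Let $\mu$ be a point measure with $I(\mu):=\int e^{-\beta x}\mu(\dd x)<\infty$. List its atoms, with multiplicity, as $x_1\le x_2\le\ldots$, and put $z_k(\mu)=e^{-\lambda x_k/\vartheta}$, or $z_k(\mu)=0$ if there are fewer than $k$ atoms. Since $ke^{-\beta x_k}\le I(\mu)$,
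\begin{equation}\label{eq:dom}
|z_k(\mu)|^p\le(I(\mu)/k)^{p\theta/(\beta\vartheta)},
\end{equation}
which is summable in $k$. By \eqref{eq:vBE}, $\Phi(\mu):=\sum_kz_k(\mu)Y_k$ converges a.s.\ and in $L^p$.

Suppose that $\mu^j\to\mu$ vaguely and $\sup_jI(\mu^j)<\infty$. Then $I(\mu)<\infty$ by lower semicontinuity. The atoms of the $\mu^j$ have a common lower bound, so $z_k(\mu^j)\to z_k(\mu)$ for each $k$. By \eqref{eq:dom} this convergence holds in $\ell^p$, and \eqref{eq:vBE} gives $\Phi(\mu^j)\to\Phi(\mu)$ in $L^p$.

By \eqref{eq:dec}, the rescaled difference in the theorem has the law of $\Phi(\mu_n)$. By (M1) and (M2), every subsequence has a further one along which $(\mu_n,I(\mu_n))$ converges in distribution. By Skorokhod's representation we may assume that it converges a.s., the $Y_k$ being independent of these pairs. The previous paragraph then shows that $I(\mu_\infty)<\infty$ a.s.\ and that $\Phi(\mu_n)\to\Phi(\mu_\infty)=X_{\mathrm{ext}}$ in distribution. Finally, given a non-zero $\mu_\infty$, the series has independent terms and its first term is not constant. So $X_{\mathrm{ext}}$ is non-degenerate.
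\end{proof}

\section{The stable regime}\label{sec:stable}

Assume \eqref{S} throughout this section, and put
\[
\delta=\gamma-\alpha,\qquad A=\sum_{|u|=1}|L(u)|=\frac{m(\theta)}{|m(\lambda)|}Z_1(\theta)\in L^\gamma .
\]
Define a random variable $R\in\C^*$ and an operator $P$ by
\begin{equation}\label{eq:P}
\E[g(R)]=\E\Big[\sum_{|u|=1}|L(u)|^\alpha g(L(u))\Big],\qquad Pg(z)=\E[g(zR)] .
\end{equation}
The closed group generated by the support of $R$ is $\gr$, and $\E[\log|R|]=0$. Moreover, $|R|$ is not constant, for otherwise all $|L(u)|$ would equal $1$ and $\E[N]=1$. In particular $\theta>0$.

With $\vartheta=\alpha\theta$ we have $e^{-V(u)}=|L(u)|^\alpha$, and \eqref{V} holds. Indeed, $\sigma^2=\alpha^2\E[\log^2|R|]$ is positive, and it is finite because $x^\alpha\log^2x\le C(x+x^\gamma)$. The remaining moment conditions follow from $W_1\le A^\alpha$ and $\tilde W_1\le CA$.

\subsection{From the tail to the fluctuations}

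\begin{proof}[Proof of Theorem \ref{Thm:stable}, given Theorem \ref{Thm:tail}]
The set $\exp^{-1}(\gr)$ is a closed additive subgroup of $\C$, hence the sum of a real linear subspace and a countable group. Its real parts fill $\R$, so the subspace contains some $w$ with $\Real w=1$.

Apply \eqref{eq:tail} to $\phi(y)=e^{\imag\langle\xi,y\rangle}-1-\imag\langle\xi,y\rangle$. Since $\E[Z]=1$,
\[
\E[e^{\imag\langle\xi,zZ\rangle}]=1+\imag\langle\xi,z\rangle+|z|^\alpha\Psi(\xi)+o(|z|^\alpha)\quad\text{as }z\to0\text{ in }\gr .
\]
As $\alpha<2$, it follows that $\log\E[e^{\imag\langle\xi,z(Z-1)\rangle}]=|z|^\alpha\Psi(\xi)+o(|z|^\alpha)$. The weights $z_u=n^{w/(2\alpha)}L(u)$, $|u|=n$, lie in $\gr$. By \eqref{eq:AS} and Lemma \ref{Lem:min},
\[
\sum_{|u|=n}|z_u|^\alpha=\sqrt n\,W_n\to cD_\infty\quad\text{and}\quad\max_{|u|=n}|z_u|\to0\quad\text{in probability.}
\]
Now \eqref{eq:dec} and Lemma \ref{Lem:sum} give the limit $\exp(cD_\infty\Psi(\xi))$ for the conditional characteristic function. This is the characteristic function of $\Law(X_{cD_\infty}|\F_\infty)$.
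\end{proof}

\subsection{The tail of the martingale limit}

We now prove Theorem \ref{Thm:tail}, beginning with two lemmas.

\begin{lemma}[Maximum principle]\label{Lem:max}
There is a constant $C_0$ with the following property. If $b\ge0$ and $g:\C^*\to[0,\infty)$ is bounded and measurable with
\[
g(z)\le Pg(z)+b|z|^\delta\quad\text{for }|z|\le1,\qquad g(z)\le b|z|^\delta\quad\text{for }|z|>1,
\]
then $g(z)\le C_0b$ for $|z|\le1$.
\end{lemma}

\begin{proof}
Let $\rho=\E[|R|^\delta]\le\E[A^\gamma]<\infty$. Since $\log|R|$ is centered and not constant, Jensen's inequality gives $\rho>1$. So we can fix $K>1$ with $\kappa:=\E[|R|^\delta\wedge K]>1$. Put $q(z)=|z|^\delta\wedge K$ and $g_0(z)=g(z)\1_{\{|z|\le1\}}$. For $|z|\le1$,
\[
Pq(z)\ge\kappa|z|^\delta=q(z)+(\kappa-1)|z|^\delta,\qquad Pg_0(z)\ge g_0(z)-(1+\rho)b|z|^\delta ,
\]
where the second inequality combines the two hypotheses. Let $B=(1+\rho)b/(\kappa-1)$. The bounded function $h=g_0+Bq$ then satisfies $h\le Ph$ on $\{|z|\le1\}$, and $h\le BK$ outside this set.

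Start the multiplicative random walk with steps distributed as $R$ from a point $z$ with $|z|\le1$. It leaves the closed unit disc a.s., because a non-degenerate centered random walk on $\R$ is unbounded above. Up to the exit time, $h$ of the walk is a bounded submartingale. Optional stopping gives $g(z)\le h(z)\le BK$.
\end{proof}

\begin{lemma}[Linearization]\label{Lem:lin}
Let $\phi:\C\to\R$ be a $C^2$ function with $\phi(0)=0$ and bounded first and second derivatives. Put $f_n(z)=|z|^{-\alpha}\E[\phi(zZ_n)]$ for $0\le n\le\infty$, where $Z_\infty=Z$. Then
\[
|f_{n+1}(z)-Pf_n(z)|\le C|z|^\delta\qquad\text{for all }z\in\C^*,\ 0\le n\le\infty,
\]
with $C$ independent of $z$ and $n$.
\end{lemma}

\begin{proof}
We have $|\phi(x)|\le C|x|$ and $|\phi(x+y)-\phi(x)-\phi(y)|\le C|x||y|$. Adding one term at a time yields
\[
\Big|\phi\Big(\sum_jx_j\Big)-\sum_j\phi(x_j)\Big|\le C\min\Big\{\sum_j|x_j|,\ \sum_{j<k}|x_j||x_k|\Big\}.
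\]
Take $x_u=zL(u)[Z_n]_u$, $|u|=1$, whose sum is $zZ_{n+1}$. Given $\F_1$, these variables are independent, and $\E[|Z_n|]\le\E[|Z|]$. So the conditional mean of the right-hand side is at most $C\min\{|z|A,(|z|A)^2\}\le C|z|^\gamma A^\gamma$. By \eqref{eq:P}, $\E[\sum_u\phi(x_u)]=|z|^\alpha Pf_n(z)$. It remains to take expectations and divide by $|z|^\alpha$.
\end{proof}

\subsubsection*{Step 1: The upper bound.}
Take $\phi(y)=\sqrt{1+|y|^2}-1$ in Lemma \ref{Lem:lin}. This function is convex, and $0\le\phi(y)\le|y|\wedge|y|^2\le|y|^\alpha$. Let $n$ be finite. Minkowski's inequality, applied conditionally in each generation, gives $\E[(\sum_{|u|=n}|L(u)|)^\alpha]\le\E[A^\alpha]^n$. So $f_n\le\E[|Z_n|^\alpha]$ is bounded. By Jensen's inequality for the martingale $(Z_n)$ and Lemma \ref{Lem:lin},
\[
f_n(z)\le f_{n+1}(z)\le Pf_n(z)+C|z|^\delta .
\]
For $|z|>1$ we have $f_n(z)\le|z|^{1-\alpha}\E[|Z|]\le C|z|^\delta$. Lemma \ref{Lem:max} now bounds $f_n$ on $\{|z|\le1\}$ uniformly in $n$. By Fatou's lemma, $\E[\phi(Z/t)]\le Ct^{-\alpha}$ for $t\ge1$. Markov's inequality gives $\Prob(|Z|>t)\le Ct^{-\alpha}$ for these $t$, and hence for all $t>0$. In terms of the measures $\nu_z=|z|^{-\alpha}\Prob(zZ\in\cdot\,)$ on $\C^*$, this reads
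\begin{equation}\label{eq:upper}
\nu_z(\{|y|>t\})\le Ct^{-\alpha}\qquad\text{for all }z\in\C^*,\ t>0 .
\end{equation}

\subsubsection*{Step 2: The L\'evy measure.}
Let $\phi$ be a real $C^2$ function with compact support in $\C^*$, and let $f(z)=\int\phi\,\dd\nu_z$. Then $f$ is bounded by \eqref{eq:upper}, and Lemma \ref{Lem:lin} with $n=\infty$ gives
\begin{equation}\label{eq:Poisson}
|f(z)-Pf(z)|\le C|z|^\delta .
\end{equation}
We have $f(za)=|a|^{-\alpha}\int\phi(ay)\,\nu_z(\dd y)$. For $a$ in a compact subset of $\C^*$, the integrands are supported in a fixed annulus and are uniformly Lipschitz in $a$. By \eqref{eq:upper}, the functions $a\mapsto f(za)$, $z\in\C^*$, are therefore equicontinuous on compact sets.

By the Arzel\`a--Ascoli theorem there are $z_k\to0$ in $\gr$ such that $f(z_k\,\cdot)$ converges locally uniformly to a bounded continuous function $\ell$. From \eqref{eq:Poisson} and dominated convergence, $\ell=P\ell$. The Choquet--Deny theorem \cite{CD} says that a bounded continuous harmonic function of a random walk on a locally compact abelian group is invariant under the closed subgroup generated by the support of the step. So $\ell=\ell(1)$ on $\gr$.

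The maximum principle upgrades this to convergence along all of $\gr$. Let
\[
g_k(a)=|f(z_ka)-\ell(1)|\,\1_\gr(a),\qquad b_k=\sup_{|a|>1}|a|^{-\delta}g_k(a).
\]
The $g_k$ are uniformly bounded and tend to $0$ locally uniformly, so $b_k\to0$. Since $R\in\gr$ a.s., \eqref{eq:Poisson} gives $g_k(a)\le Pg_k(a)+C|z_k|^\delta|a|^\delta$. By Lemma \ref{Lem:max},
\[
\sup_{z\in\gr,\ |z|\le|z_k|}|f(z)-\ell(1)|\le C_0\big(b_k+C|z_k|^\delta\big)\to0 .
\]

Thus $\int\phi\,\dd\nu_z$ converges as $z\to0$ in $\gr$, for every such $\phi$. Together with \eqref{eq:upper}, this shows that $\nu_z$ converges vaguely on $\C^*$ to a measure $\nu$, which also satisfies \eqref{eq:upper}. Integrating \eqref{eq:upper} gives
\[
\int_{\{|y|\le r\}}|y|^2\,\nu_z(\dd y)+\int_{\{|y|>1/r\}}|y|\,\nu_z(\dd y)\le C(r^{2-\alpha}+r^{\alpha-1}),
\]
and the same for $\nu$. The bound is uniform in $z$ and vanishes as $r\downarrow0$. Hence $\nu$ integrates $|y|\wedge|y|^2$, and \eqref{eq:tail} holds for all the test functions in the theorem. Finally, for $a\in\gr$ we have $\nu_z(a\,\cdot)=|a|^{-\alpha}\nu_{z/a}$. Passing to the vague limit shows that $\nu$ is $(\gr,\alpha)$-invariant.

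\subsubsection*{Step 3: The L\'evy measure does not vanish.}
We first bound
\[
Q(z)=\Prob\big(\sup\nolimits_u|zL(u)|>1\big)
\]
from below. The supremum is over all individuals, including the ancestor. So $Q(z)=1$ for $|z|>1$, while the branching property gives
\[
Q(z)=\E\Big[1-\prod_{|u|=1}\big(1-Q(zL(u))\big)\Big]\qquad\text{for }|z|\le1 .
\]
Let $p=\gamma/\alpha\in(1,2)$, so that $1\le\E[W_1^p]\le\E[A^\gamma]<\infty$. For $\varepsilon>0$ put
\[
Q_\varepsilon(z)=Q(z)\wedge\varepsilon|z|^\alpha,\qquad g(z)=1-\frac{Q_\varepsilon(z)}{\varepsilon|z|^\alpha}\in[0,1].
\]

Fix $z$ with $|z|\le1$ and let $\Xi=\sum_{|u|=1}Q_\varepsilon(zL(u))$. Then $\Xi\le\varepsilon|z|^\alpha W_1$, and $\E[\Xi]=\varepsilon|z|^\alpha(1-Pg(z))$ by \eqref{eq:P}. Since $1-e^{-x}\ge x-x^p$ for $x\ge0$,
\[
Q(z)\ge\E[1-e^{-\Xi}]\ge\E[\Xi]-\varepsilon^p|z|^\gamma\,\E[W_1^p].
\]
The right-hand side is at most $\varepsilon|z|^\alpha$, so it is also a lower bound for $Q_\varepsilon(z)$. Dividing by $\varepsilon|z|^\alpha$, we obtain
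\[
g(z)\le Pg(z)+b|z|^\delta,\qquad b:=\varepsilon^{p-1}\E[W_1^p].
\]
If $|z|>1$, then $g(z)=0$ unless $\varepsilon|z|^\alpha>1$, and so $g(z)\le(\varepsilon|z|^\alpha)^{p-1}\le b|z|^\delta$. Fix $\varepsilon$ so small that $C_0b\le\frac12$. Lemma \ref{Lem:max} gives $g\le\frac12$ on $\{|z|\le1\}$, and therefore
\begin{equation}\label{eq:lower}
Q(z)\ge\tfrac{\varepsilon}{2}|z|^\alpha\qquad\text{for }|z|\le1 .
\end{equation}

Let $E_n\in\F_n$ be the event that $n$ is the first generation containing an individual with $|zL(u)|>1$. These events are disjoint and their probabilities add up to $Q(z)$. As $Z$ is not constant, Lemma \ref{Lem:anti} and \eqref{eq:dec} provide $\varepsilon_0>0$, depending only on the law of $Z$, with $\Prob(|zZ|>\varepsilon_0\,|\,\F_n)\ge\varepsilon_0$ on $E_n$. Summing over $n$ and using \eqref{eq:lower},
\[
\nu_z(\{|y|>\varepsilon_0\})\ge\varepsilon_0|z|^{-\alpha}Q(z)\ge\varepsilon_0\varepsilon/2\qquad\text{for }|z|\le1 .
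\]
So the limit in \eqref{eq:tail} is positive for $\phi(y)=|y|\wedge|y|^2$, and $\nu\ne0$. This completes the proof of Theorem \ref{Thm:tail}. \qed

\appendix
\section{Two auxiliary lemmas}

\subsection{Anti-concentration}

A weighted sum is, with probability bounded below, at least of the order of its largest weight.

\begin{lemma}\label{Lem:anti}
Let $Y_1,Y_2,\ldots$ be any i.i.d.\ complex random variables that are not a.s.\ constant. There is $\varepsilon_0>0$ such that, for all $k\in\N$ and $z_1,\ldots,z_k\in\C^*$,
\[
\Prob\Big(\Big|\sum_{j=1}^kz_jY_j\Big|>\varepsilon_0\max_j|z_j|\Big)\ge\varepsilon_0 .
\]
\end{lemma}

\begin{proof}
Choose two disjoint closed discs that both carry positive mass under the law of $Y_1$. Every disc of sufficiently small radius misses one of them. Hence $\Prob(|Y_1-y|>\varepsilon_0)\ge\varepsilon_0$ for some $\varepsilon_0>0$ and all $y\in\C$. Now pick an index at which $|z_j|$ is maximal, and condition on the variables with all other indices.
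\end{proof}

\subsection{The minimal position}

Much sharper estimates than the next one are known. This one follows from \eqref{eq:AS} alone.

\begin{lemma}\label{Lem:min}
Under \eqref{V}, $\sqrt n\max_{|u|=n}e^{-V(u)}\to0$ in probability.
\end{lemma}

\begin{proof}
The variable $W_1$ is not constant, since otherwise $W_n=1$ for all $n$, contrary to \eqref{eq:AS}. Apply Lemma \ref{Lem:anti}, given $\F_n$, to $W_{n+1}-W_n=\sum_{|u|=n}e^{-V(u)}[W_1-1]_u$. For every $t>0$ this gives
\[
\varepsilon_0\,\Prob\Big(\sqrt n\max_{|u|=n}e^{-V(u)}>t\Big)\le\Prob\big(\sqrt n\,|W_{n+1}-W_n|>\varepsilon_0t\big).
\]
The right-hand side tends to $0$ by \eqref{eq:AS}.
\end{proof}

\end{document}
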